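\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ALP}{\mathrm{ALP}}
\newcommand{\ATSP}{\mathrm{ATSP}}
\newcommand{\AWP}{\mathrm{AWP}}
\newcommand{\AOP}{\mathrm{AOP}}
\newcommand{\ASSP}{\mathrm{ASSP}}
\newcommand{\note}[1]{\hfill$\blacktriangleright$ #1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

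\title{Computing with Polynomial Ordinary Differential Equations\\ from Almost Every Initial State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bournez, Gra\c{c}a and Pouly proved that several notions of polynomial-time computation by polynomial ordinary differential equations define the same class of real functions. In each of these notions, the system starts from an exactly prescribed state and follows its equations exactly.

We remove both hypotheses. Every function of the class is computed online, in polynomial time and space, by a polynomial system that may start from \emph{any} state in which five distinguished coordinates are non-zero. All the equations may be perturbed: those five by small relative errors, and the others by small additive errors. After a start-up period, the system reacts to its input with a delay that is an absolute constant.

We then show that neither remaining restriction can be dropped. A polynomial system that works from \emph{every} initial state computes only a semialgebraic function, whatever time and space it uses. A system that works in polynomial time and space, and recovers from small additive errors on all its coordinates, computes only an algebraic function.
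\end{abstract}

\maketitle

\section{Introduction}

Shannon's General Purpose Analog Computer (GPAC) \cite{Sha41} is a mathematical description of the differential analyser. In the form given to it in \cite{GC03}, a GPAC is a polynomial initial value problem (PIVP)
\[y(0)=y_0,\qquad y'(t)=p(y(t)).\]
If the result of a computation is read as the limit of some components of $y$, these systems compute exactly the computable functions on a compact interval \cite{BCGH07}. Bournez, Gra\c{c}a and Pouly \cite{BGP16} equipped the model with a notion of complexity and showed that it does not depend on the details of the definition. They later proved that, on compact intervals, their polynomial class is the class of polynomial-time computable functions \cite{BGP17}.

We first recall two of their definitions. We write $\nm{\cdot}$ for the maximum norm, $|\cdot|$ for the Euclidean norm, $y_{1..m}$ for the first $m$ components of $y$, and $\sup_\delta g(t)$ for the supremum of $g$ over $[t-\delta,t]\cap\Rp$. The function $f:\subseteq\R^n\to\R^m$ may be partial. Systems have their coefficients in a field $\K$ as in \cite{BGP16}, for instance the polynomial-time computable reals. Polynomials used as bounds have non-negative coefficients.

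\begin{definition}[Time-space computability \cite{BGP16}]\label{def:atsp}
We have $f\in\ATSP$ if there are polynomial vectors $p,q$ and polynomials $\Upsilon,\Omega$ such that, for each $x\in\dom f$, some $y:\Rp\to\R^d$ satisfies, for all $t,\mu\geq0$:
\begin{itemize}
\item $y(0)=q(x)$ and $y'(t)=p(y(t))$;\note{exact state, exact dynamics}
\item $\nm{y_{1..m}(t)-f(x)}\leq e^{-\mu}$ if $t\geq\Omega(\nm x,\mu)$;\note{polynomial time}
\item $\nm{y(t)}\leq\Upsilon(\nm x,t)$.\note{polynomial space}
\end{itemize}
\end{definition}

\begin{definition}[Online computability \cite{BGP16}]\label{def:aop}
We have $f\in\AOP$ if there are a polynomial vector $p$, a state $y_0\in\K^d$, a number $\delta\geq0$ and polynomials $\Upsilon,\Omega,\Lambda$ such that, for each $x\in C^0(\Rp,\R^n)$, some $y:\Rp\to\R^d$ satisfies:
\begin{itemize}
\item $y(0)=y_0$ and $y'(t)=p(y(t),x(t))$;
\item $\nm{y(t)}\leq\Upsilon(\sup_\delta\nm x(t),t)$;
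\item if $\bar x\in\dom f$, $\mu\geq0$ and $\nm{x-\bar x}\leq e^{-\Lambda(\nm{\bar x},\mu)}$ on $[a,b]\subseteq\Rp$, then $\nm{y_{1..m}(t)-f(\bar x)}\leq e^{-\mu}$ for $a+\Omega(\nm{\bar x},\mu)\leq t\leq b$.
\end{itemize}
\end{definition}

Two more classes are variants of Definition~\ref{def:atsp}. For $\ALP$, the condition $t\geq\Omega$ becomes $\int_0^t\nm{y'}\geq\Omega$, and the space bound is replaced by $\nm{y'}\geq1$. For $\AWP$, both $q$ and $\Upsilon$ receive $\mu$ as a further argument, and accuracy is required for this $\mu$ only. At the complexity level, the main theorem of \cite{BGP16} reads as follows.

\begin{theorem}[\cite{BGP16}]\label{th:bgp}
$\ALP=\ATSP=\AWP=\AOP$.
\end{theorem}

All four definitions require an exact initial state, and the usual constructions depend on it. For example, the system $y'=xyu$, $u'=-u$ computes $e^x$ from the state $(1,1)$. In general its limit is $y(0)e^{xu(0)}$, so an initial error is never corrected. The intermediate classes of \cite{BGP16} do tolerate errors, but their right-hand sides are not polynomial: they involve functions such as $\tanh$ and $\sin$. Making them polynomial introduces auxiliary variables, which must again be initialized and integrated exactly.

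Our purpose is to obtain the same class from polynomial systems with no prescribed initial state and with errors on every variable. We borrow the term \emph{self-stabilizing} from distributed computing \cite{Dij74}.

Consider a polynomial vector $p$ on $\R^d\times\R^n$ and a set $G\subseteq\{m+1,\dots,d\}$ of \emph{guarded} coordinates. A state $y_0\in\R^d$ is \emph{admissible} if its guarded coordinates are non-zero. Its \emph{size} is then
\[\langle y_0\rangle=1+\nm{y_0}+\sum_{i\in G}\bigl|\ln|y_{0,i}|\bigr|.\]
Given an input $x(t)$ and an error $e(t)$, the perturbed system is
\begin{equation}\label{eq:pert}
y_i'=p_i(y,x)+e_i\quad(i\notin G),\qquad y_i'=p_i(y,x)+y_ie_i\quad(i\in G).
\end{equation}

\begin{definition}[Self-stabilizing computability]\label{def:assp}
We have $f\in\ASSP$ if there are $p$, $G$, constants $\sigma,\delta,C>0$ and polynomials $\Upsilon,\Omega,\Lambda$ with the following property. Let $y_0$ be any admissible state, put $t_0=C\langle y_0\rangle$, and let $x,e$ be any continuous functions on $\Rp$ with $\nm{e(t)}\leq\sigma$ for all $t$. Then:
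\begin{itemize}
\item the solution of \eqref{eq:pert} with $y(0)=y_0$ exists on $\Rp$;\note{no explosion}
\item $\nm{y(t)}\leq\Upsilon(\sup_{t_0}\nm x(t),t_0+t)$;\note{polynomial space}
\item if $\bar x\in\dom f$, $\mu\geq0$, $t\geq t_0+\Omega(\nm{\bar x},\mu)$ and
\[\max\left({\sup}_\delta\nm{x-\bar x}(t),\ \int_{\max(0,t-\delta)}^t\nm{e(u)}du\right)\leq e^{-\Lambda(\nm{\bar x},\mu)},\]
then $\nm{y_{1..m}(t)-f(\bar x)}\leq e^{-\mu}$.\note{only the recent past matters}
\end{itemize}
\end{definition}

Such a system also recovers from a fault that overwrites its whole state with an admissible one, since this is just a new start. Our main result is the following.

\begin{theorem}\label{th:main}
$\ALP=\ATSP=\AWP=\AOP=\ASSP$. Moreover, every function in this class satisfies Definition~\ref{def:assp} with five guarded coordinates, with $\delta=12$, and with $\sigma$ an absolute constant.
\end{theorem}

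The same construction works at the computability level, with no assumption on time or space.

\begin{theorem}\label{th:comp}
Suppose that, for each $x\in\dom f$, the solution of a PIVP $y(0)=q(x)$, $y'=p(y)$ exists on $\Rp$ and $y_{1..m}(t)\to f(x)$. Then there is a polynomial system with five guarded coordinates whose output tends to $f(x)$ for every constant input $x\in\dom f$ and every admissible initial state, when $e=0$.
\end{theorem}

One would like to have these theorems with $G=\emptyset$, that is, for every initial state and for additive errors everywhere. We prove that each of these two wishes fails, already for $e^x$ on $[0,1]$.

\begin{theorem}\label{th:every}
Let $p$ be a real polynomial vector. Suppose that, for each $x\in\dom f$ and \emph{every} $y_0\in\R^d$, the solution of $y(0)=y_0$, $y'=p(y,x)$ exists on $\Rp$ and $y_{1..m}(t)\to f(x)$. Then $f$ is the restriction of a semialgebraic function.
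\end{theorem}

\begin{theorem}\label{th:additive}
Let $p$ be a real polynomial vector and let $y_0$ be one fixed state. Suppose that the solutions of $y(0)=y_0$, $y'=p(y,x)$, for $x\in\dom f$, satisfy the time and space bounds of Definition~\ref{def:atsp}. Suppose also that each $x\in\dom f$ has a $\sigma_x>0$ such that, for every continuous compactly supported $e$ with $\nm e\leq\sigma_x$, the solution of $y(0)=y_0$, $y'=p(y,x)+e$ exists on $\Rp$ and $y_{1..m}(t)\to f(x)$. Then each component $f_i$ is algebraic: some non-zero real polynomial vanishes on its graph.
\end{theorem}

Two earlier works are closest to ours. Hemery and Fages \cite{HF24} study reaction networks whose output recovers from perturbations of the intermediate and output species. They characterize the functions stabilized in their model as the algebraic ones. Algebraic relations are what the steady-state equations impose when the whole state converges. Our systems oscillate forever and are unbounded, and Theorem~\ref{th:every} allows arbitrary behavior of the auxiliary variables.

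Cotler and Rubinfien \cite{CR26} construct a polynomial system that simulates a Turing machine under persistent additive forcing of all its variables. It starts in a neighborhood of the encoded configuration and keeps a constant accuracy. Its tape is coded by integers, which are exponential in the tape length. Theorem~\ref{th:main} is global in the initial state and gives accuracy $e^{-\mu}$ in polynomial time and space. Theorem~\ref{th:additive} shows that this is incompatible with their error model. Like theirs, our system uses a clock, gates and periodic resets. The use of alternating phases and of cubic targeting equations goes back to \cite{Bra95,GCB08}, and we use the targeting equation of \cite{BGP16}.

Theorem~\ref{th:every} rests on the work of Aschenbrenner, van den Dries and van der Hoeven \cite{ADH17,ADH24}. We use it to find a non-oscillating trajectory in every polynomial vector field on $\R^d$. A selection theorem of this kind, for polynomial systems on even-dimensional spheres, appears in \cite[Theorem~8.1]{Sinks26}. Its proof also passes through an ordered valued differential field. We claim no priority for this principle, and we prove in full the version that we need. The index used in our proof is modeled on the formulas of Morse and Pugh \cite{Mor29,Pug68}.

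The paper is organized as follows. Section~\ref{sec:tools} collects elementary tools. Section~\ref{sec:stable} transforms a computation so that an error cannot spoil its output later, however long it runs. Section~\ref{sec:assp} builds a clock that starts by itself and restarts this computation periodically, for longer and longer runs. This gives $\ATSP\subseteq\ASSP$ and Theorem~\ref{th:comp}. Section~\ref{sec:aop} closes the circle of inclusions. Sections~\ref{sec:every} and~\ref{sec:additive} prove Theorems~\ref{th:every} and~\ref{th:additive}.

\section{Some Tools on Polynomial Systems}\label{sec:tools}

Below, $\poly(\cdot)$ denotes a polynomial bound that depends only on the system under discussion.

Let $p$ be a polynomial vector field on $\R^d$. For large enough integers $K$ and $k$, the field
\begin{equation}\label{eq:norm}
X=p/H,\qquad H(y)=K(1+|y|^2)^k,
\end{equation}
satisfies $|X|\leq1/2$ and is $1$-Lipschitz for $\nm\cdot$. We fix such a choice and call $X$ the \emph{normalized field} of $p$. Let $Y_a:\Rp\to\R^d$ be the trajectory of $X$ starting at $a$. If $y'=p(y)$ and $y(0)=a$, then
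\begin{equation}\label{eq:reparam}
y(t)=Y_a\left(\int_0^tH(y(u))du\right),\qquad\int_0^tH(y(u))du\geq t.
\end{equation}

\begin{definition}[Run]
An \emph{$\eta$-run of $p$ from $a$} is a curve $\xi:[t_1,t_2]\to\R^d$ such that $\xi'=\phi X(\xi)+E$, where $\phi\geq0$ and $E$ are continuous and
\[\nm{\xi(t_1)-a}+\int_{t_1}^{t_2}\nm{E}\leq\eta.\]
Its \emph{duration} is $\int_{t_1}^{t_2}\phi$, and its \emph{result} is $\xi_{1..m}(t_2)$.
\end{definition}

By Gronwall's inequality, an $\eta$-run of duration $\tau$ satisfies
\begin{equation}\label{eq:gronwall}
\nm{\xi(t_2)-Y_a(\tau)}\leq\eta e^{\tau}.
\end{equation}

Let $J$ apply the map $u\mapsto u+u^3$ to each component of a vector.

\begin{lemma}[Reaching a value, \cite{BGP16}]\label{lem:reach}
Let $u'=PJ(g-u)+E$ on $[a,b]$, where $P>0$, $g$ and $E$ are continuous and $\nm{g-\bar g}\leq\eta$ for some constant $\bar g$. Then
\begin{align}
\nm{u(b)-\bar g}&\leq\max(\eta,\nm{u(a)-\bar g})+\int_a^b\nm E,\label{eq:R1}\\
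\nm{u(b)-\bar g}&\leq\eta+\int_a^b\nm E+2\exp\left(-\int_a^bP\right)\quad\text{if }\int_a^bP\geq1.\label{eq:R2}
\end{align}
\end{lemma}

Both bounds follow by comparison with $v'=-P(v+v^3)$, whose solutions satisfy $|v(b)|\leq(\exp(2\int_a^bP)-1)^{-1/2}$. Note that \eqref{eq:R2} does not involve $u(a)$.

\section{Proof that ATSP implies stable computation}\label{sec:stable}

In this section we establish the following normal form. Its point is that the tolerance does not depend on the duration of the run.

\begin{theorem}\label{th:stable}
Let $f\in\ATSP$. There are polynomial vectors $\tilde p,\tilde q$ and polynomials $T,\Theta$ with the following property. For $x\in\dom f$ and $\mu\geq0$, every $e^{-\Theta(\nm x,\mu)}$-run of $\tilde p$ from $\tilde q(x)$ of duration at least $T(\nm x,\mu)$ has its result within $e^{-\mu}$ of $f(x)$.
\end{theorem}

\subsection{Some remarks}

Let $p,q,\Upsilon,\Omega$ be as in Definition~\ref{def:atsp}. Put $D=\sum_ip_i\partial_i$ and $A=2+|x|^2$. We first show that the velocity of the output is part of a rapidly decreasing solution of a linear system.

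\begin{lemma}[Decay]\label{lem:decay}
There are a polynomial vector $\gamma$ with $\gamma_{1..m}=p_{1..m}$, a polynomial matrix $L$ with $D\gamma=L\gamma$, and an odd integer $N\geq3$, such that for all $x\in\dom f$ and $t\geq0$,
\[\nm{\gamma(y(t))}\leq A^N\exp\bigl(-2t^{1/N}/A\bigr).\]
The coefficients of $\gamma$ and $L$ lie in the same field as those of $p$.
\end{lemma}

\begin{proof}
Consider the ideal generated by the $D^jy_i$ with $i\leq m$ and $1\leq j\leq r$. By Hilbert's basis theorem, for some $r$ it is equal to the ideal obtained for $r+1$. Let $\gamma$ list these generators, starting with $j=1$. Then $D\gamma=L\gamma$ for some $L$.

Choose $k$ such that $\Omega(\nm x,\mu)\leq(A\mu)^k$ for $\mu\geq1$. Fix $t$ and $i\leq m$, and put $s=t^{1/k}/A$ and $h=y_i-f_i(x)$. If $s\geq1$, then $|h|\leq e^{-s}$ on $[t,\infty)$. Also $|h|\leq\poly(A)$ on $\Rp$, because $\nm y\leq\poly(A)$ on $[0,A^k]$ and $|h|\leq1$ from time $A^k$ on. In all cases, therefore, $|h|\leq\poly(A)e^{-s}$ on $[t,t+1]$.

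On this interval, $h^{(r+1)}=(D^{r+1}y_i)(y)$ is bounded by $\poly(A,t)$. For supremum norms on a unit interval, the Landau--Kolmogorov inequality gives
\[\nm{h^{(j)}}\leq C_r\nm h^{1/(r+1)}\bigl(\nm h+\nm{h^{(r+1)}}\bigr)^{r/(r+1)}\qquad(1\leq j\leq r).\]
Since $t=(As)^k$, we obtain
\[\nm{\gamma(y(t))}\leq\poly(A,t)e^{-s/(r+1)}\leq\poly(A)e^{-s/(2r+2)}.\]
There is a constant $C$ such that $t^{1/k}/(2r+2)\geq2t^{1/N}-C$ for all $t\geq0$ and all $N\geq2k$. As $A\geq2$, every large odd $N$ works.\qed
\end{proof}

\subsection{The proof}

We add a variable $b$ that acts as a budget. At every state, whether or not it lies on a correct trajectory, the output $v$ can move only by spending $|b|$.

Write $\lambda=\beta^{N-1}$, and let $K_1\geq N$ be an integer to be chosen. Define $\tilde p$ and $\tilde q$ by
\[
\left\{\begin{aligned}
v(0)&=q_{1..m}(x)\\ y(0)&=q(x)\\ B(0)&=K_1A^{3N}\\ \beta(0)&=1\\ b(0)&=K_1A^{3N}\\ R(0)&=\gamma(q(x))
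\end{aligned}\right.
\qquad
\left\{\begin{aligned}
v'&=\lambda bR_{1..m}\\ y'&=Bp(y)\\ B'&=0\\ \beta'&=-\beta^{N+1}\\ b'&=-\lambda(1+|R|^2)b\\
R'&=BL(y)R+\bigl(\lambda(1+|R|^2)+(N-1)\beta^N\bigr)R.
\end{aligned}\right.
\]

\emph{The exact solution.} Let $x\in\dom f$. Here $y(t)$ is the original solution at time $Bt$. We have $\beta=(1+Nt)^{-1/N}$ and $\int_0^t\lambda=1/\beta-1$. Both $\lambda bR$ and $B\gamma(y)$ solve $Z'=BL(y)Z$, with the same initial value. They are therefore equal, and it follows that $v=y_{1..m}$. Put $Q(t)=\int_0^t\lambda|R|^2$. Then
\[b=Be^{1-1/\beta-Q},\qquad |R|=\rho e^{Q},\qquad\text{where }\rho=|\gamma(y)|\,\lambda^{-1}e^{1/\beta-1}.\]
Let $s=Bt/A^N$. Since $s\geq Nt$, we have $\lambda^{-1}\leq1+s$ and $1/\beta-1\leq s^{1/N}$. Lemma~\ref{lem:decay} gives
\[\rho\leq CA^N(1+s)e^{-s^{1/N}},\qquad\int_0^\infty\rho^2dt\leq C'A^{3N}/B=C'/K_1,\]
where $C$ and $C'$ do not depend on $x$ or $K_1$. Take $K_1\geq4C'$. From $Q'\leq\rho^2e^{2Q}$ we get $(e^{-2Q})'\geq-2\rho^2$, and hence $e^{2Q}\leq2$.

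So the solution exists on $\Rp$ and is bounded by $\poly(A,t)$. After a time polynomial in $\nm x$ and $\mu$, it satisfies
\begin{equation}\label{eq:ready}
\nm{v-f(x)}\leq e^{-\mu}/8,\qquad|b|\leq e^{-\mu}/8.
\end{equation}
By \eqref{eq:reparam}, there is a polynomial $T$ such that \eqref{eq:ready} holds at the point $Y_{\tilde q(x)}(T(\nm x,\mu))$ of the normalized trajectory.

\emph{Runs.} Let $X=\tilde p/H$ and $\vartheta=\lambda(1+|R|^2)/H$. As $N$ is odd, at every state we have
\[\vartheta\geq0,\qquad X_b=-\vartheta b,\qquad\nm{X_v}\leq\vartheta|b|.\]
Consider an $\eta$-run of duration at least $T=T(\nm x,\mu)$, and let $t_*$ be a time at which the elapsed duration is $T$. By \eqref{eq:gronwall}, both quantities in \eqref{eq:ready} are at most $e^{-\mu}/8+\eta e^T$ at time $t_*$. Almost everywhere, $|b|'\leq-\phi\vartheta|b|+\nm E$. Therefore
\[\nm{v(t_2)-v(t_*)}\leq\int_{t_*}^{t_2}\phi\vartheta|b|+\eta\leq|b(t_*)|+2\eta.\]
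Hence $\nm{v(t_2)-f(x)}\leq e^{-\mu}/4+4\eta e^T$, and we can take $\Theta=T+\mu+2$.\qed

\section{Proof that ATSP implies ASSP}\label{sec:assp}

We now prove the following inclusion. Theorem~\ref{th:comp} will come from the same construction.

\begin{theorem}\label{th:incl}
$\ATSP\subseteq\ASSP$, with five guarded coordinates, $\delta=12$ and an absolute constant $\sigma$.
\end{theorem}

\subsection{A clock that starts by itself}

We need three signals that are large in turn and exponentially small the rest of the time. Let $\kappa=1/100$ and consider the system
\begin{equation}\label{eq:clock}
\left\{\begin{aligned}
\nu'&=1+e_\nu\\
c'&=-s+c(1-c^2-s^2)+ce_c\\
s'&=c+s(1-c^2-s^2)+se_s\\
g_j'&=g_j(\nu a_j-g_j^2)+g_je_j\qquad(j=0,1,2),
\end{aligned}\right.
\end{equation}
where $a_0=\kappa-s$, $a_1=\kappa+c$ and $a_2=\kappa+s$. The guarded coordinates are $c,s,g_0,g_1,g_2$. The signals are $P_j=g_j^2$.

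Write $c=r\cos\theta$ and $s=r\sin\theta$, and assume $\nm e\leq\sigma\leq1/100$. Then
\[r'=r(1-r^2+\bar e),\qquad|\bar e|\leq\sigma,\qquad|\theta'-1|\leq\sigma,\qquad a_j=\kappa-r\sin(\theta-j\pi/2).\]
A \emph{turn} is a time interval during which $\theta$ increases by $2\pi$. A \emph{$j$-window} is a time interval during which $\theta-j\pi/2$ goes from $2\pi k-\pi/4$ to $2\pi k+\pi/4$, for some $k\in\Z$. A window lasts less than $2$, and every interval of length $8$ contains a whole $j$-window.

\begin{lemma}[Clock]\label{lem:clock}
There are absolute constants $\sigma,c_0,C_0>0$ with the following property. If the initial state is admissible and of size at most $M$, and $\nm e\leq\sigma$, then the solution of \eqref{eq:clock} exists on $\Rp$ and is bounded by $C_0(M+t)$. Moreover $P_j>0$, and for $t\geq C_0M$:
\begin{itemize}
\item[(a)] $P_j(t)\leq C_0t$;
\item[(b)] $P_j(t)\leq e^{-c_0t}$ if $t$ is not interior to a $j$-window;
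\item[(c)] $\int_IP_j\geq c_0t$ if $I$ is a $j$-window containing $t$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $C,C_1,C_2$ are absolute constants. We have $|\nu|\leq M+2t$, and $r\leq2M$ because $r$ decreases when $r\geq2$. The function $U=r^{-2}$ solves $U'=2-2(1+\bar e)U$, with $0<U(0)\leq e^{2M}$. It follows that
\[r\leq2\quad\text{for }t\geq1,\qquad|U-1|\leq e^{2M-t}+2\sigma\quad\text{for }t\geq0.\]

Fix $j$ and write $P=P_j$. We have $P'=2P(\nu a_j+e_j-P)$, so $0<P\leq C(M+t)^2$. This proves existence and the global bound. The equation for $P$ can be solved explicitly:
\begin{equation}\label{eq:P}
P=\frac{e^\Phi}{W}=\frac{W'}{2W},\qquad\Phi(t)=2\int_0^t(\nu a_j+e_j),\qquad W(t)=\frac1{P(0)}+2\int_0^te^\Phi.
\end{equation}

Put $\vartheta=\theta-j\pi/2$ and $\Psi(\vartheta)=\kappa\vartheta+\cos\vartheta$. Let $t\geq C_1M$ with $C_1$ large. Then $t/2\leq\nu(t)\leq2t$, and on $[t-10,t+10]$ we have
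\[\nu a_j+e_j=\nu(t)\bigl(\Psi'(\vartheta)\vartheta'+O(\sigma+1/t)\bigr).\]
We fix $\sigma$ small enough, and then $C_1$ large enough, so that for $|u-t|\leq10$,
\begin{equation}\label{eq:Phi}
\bigl|\Phi(u)-\Phi(t)-2\nu(t)\bigl(\Psi(\vartheta(u))-\Psi(\vartheta(t))\bigr)\bigr|\leq\kappa\nu(t)/10.
\end{equation}

In particular, $\Phi$ increases by at least $6\kappa t$ during a turn that starts at a time $t\geq C_1M$. The bounds on $\nu$ and $r$ give $|\Phi|\leq CM^2$ on $[0,C_1M+7]$. Summing over turns, we get $\Phi(t)\geq t^2/C-CM^2$.

Let $\Phi^*(t)=\max_{[0,t]}\Phi$. For $t\geq C_2M$ with $C_2$ large, $\Phi^*(t)$ exceeds both $\Phi^*(C_1M)$ and $2M\geq-\ln P(0)$. The maximum is then attained during the turn that ends at $t$, since otherwise $\Phi$ would be larger one turn later. Near that time, $|\Phi'|\leq Ct$. Hence
\begin{equation}\label{eq:W}
e^{\Phi^*(t)}/(Ct)\leq W(t)\leq(1+2t)e^{\Phi^*(t)}.
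\end{equation}
Thus $P(t)\leq Ct\,e^{\Phi(t)-\Phi^*(t)}$, which proves (a).

For (b), let $u\leq t$ be the last time at which $\vartheta\in2\pi\Z$. Then $\varphi=\vartheta(t)-\vartheta(u)$ lies in $[\pi/4,7\pi/4]$, and
\[\Psi(\vartheta(t))-\Psi(\vartheta(u))=\kappa\varphi+\cos\varphi-1\leq-1/5.\]
By \eqref{eq:Phi}, $\Phi(t)-\Phi^*(t)\leq-t/6$. This gives (b) for suitable $c_0,C_0$.

For (c), write $I=[t_-,t_+]$, and let $t_1\in I$ satisfy $\vartheta(t_1)\in2\pi\Z$. Choose $u$ in the turn ending at $t_-$ with $\Phi(u)=\Phi^*(t_-)$. Now $\varphi=\vartheta(t_1)-\vartheta(u)$ lies in $[\pi/4,9\pi/4]$, and
\[\Psi(\vartheta(t_1))-\Psi(\vartheta(u))=\kappa\varphi+1-\cos\varphi\geq\kappa\pi/4.\]
By \eqref{eq:Phi}, $\Phi^*(t_+)-\Phi^*(t_-)\geq\kappa t_1/2$. Finally, \eqref{eq:P} and \eqref{eq:W} give
\[\int_IP=\frac12\ln\frac{W(t_+)}{W(t_-)}\geq\frac{\kappa t_1}4-\ln(Ct).\]
This proves (c), after decreasing $c_0$ and increasing $C_0$.\qed
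\end{proof}

\subsection{Restarting a computation}

Let $p,q$ be any polynomial vectors, and let $X=p/H$ be as in \eqref{eq:norm}. Fix a rational $\varepsilon>0$ with $6\varepsilon C_0\leq c_0/4$. To the clock we add unguarded variables $z\in\R^m$, $\xi$ and $w$, of which $z$ is the output:
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
z'&=P_2J(\xi_{1..m}-z)+e_z\\
\xi'&=F+e_\xi\\
w'&=\Gamma\,(1-wH(\xi))+e_w
\end{aligned}\right.
\qquad
\begin{aligned}
F&=P_0J(q(x)-\xi)+\varepsilon P_1wp(\xi),\\
\Gamma&=K_2(1+|F|^2).
\end{aligned}
\end{equation}
The integer $K_2\geq10$ is chosen below. The three windows serve in turn to reset $\xi$, to run it, and to copy its result. The variable $w$ approximates $1/H(\xi)$. It need not be accurate, because it only changes the speed of the run.

\begin{lemma}[Space]\label{lem:space}
There is a constant $C$ such that, with $t_0=C\langle y_0\rangle$, the system \eqref{eq:clock}, \eqref{eq:system} satisfies the first two conditions of Definition~\ref{def:assp}. Moreover, $\omega=wH(\xi)$ lies in $[1/2,3/2]$ from time $t_0-16$ on.
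\end{lemma}

\begin{proof}
Let $M=\langle y_0\rangle$. We have
\[\omega'=H\Gamma(1-\omega)+He_w+\omega\,\frac{\nabla H\cdot\xi'}H.\]
The function $\nabla H/H$ is bounded, and $\nm{\xi'}\leq\nm F+1$. We can thus choose $K_2$ so that $|\nabla H\cdot\xi'|/H\leq\Gamma/10$. Whenever $\zeta=|\omega-1|$ is at least $1/2$, this gives
\[\zeta'\leq H\Gamma\left(-\zeta+\frac1{10}+\frac{1+\zeta}{10}\right)\leq-\zeta.\]
Hence $\zeta(t)\leq\max(1/2,\zeta(0)e^{-t})$, where $\zeta(0)\leq\poly(M)$. Choose $C$ so large that $t_0-16\geq\max(C_0M,24,2/c_0)$ and $\zeta\leq1/2$ from time $t_0-16$ on.

The equation for $\xi$ can be written as
\begin{equation}\label{eq:xi}
\xi'=P_0J(q(x)-\xi)+\phi X(\xi)+e_\xi,\qquad\phi=\varepsilon P_1\omega,
\end{equation}
with $|\phi|\leq\poly(M+t)$. Apply \eqref{eq:R1} on $[0,t]$ with $\bar g=0$, first to $\xi$ and then to $z$. Both are bounded by $\poly(M+t,\sup_{[0,t]}\nm x)$. Also $|w|\leq|\omega|$. So the solution exists on $\Rp$, and the required bound holds for $t\leq t_0$.

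For $t\geq t_0-8$, we have $\int_{t-8}^tP_j\geq1$ by Lemma~\ref{lem:clock}(c). Applying \eqref{eq:R2} on $[t-8,t]$ gives $\nm{\xi(t)}\leq\poly(M+t,\sup_8\nm x(t))$. A second application gives $\nm{z(t)}\leq\poly(M+t,\sup_{16}\nm x(t))$ for $t\geq t_0$.\qed
\end{proof}

\begin{lemma}[The output follows the runs]\label{lem:follow}
There is a polynomial $\Pi$ with the following property. Let $t\geq t_0$, $\bar x\in\R^n$, $\alpha=\nm{\bar x}$ and $0\leq\eta\leq1$. Assume that $\nm{x-\bar x}\leq\eta$ on $[t-12,t]$ and that $\int_{t-12}^t\nm e\leq\eta$. Put
\[\eta'=\Pi(\alpha)\eta+\Pi(\alpha+t)e^{-c_0t/2}.\]
Suppose that every $\eta'$-run of $p$ from $q(\bar x)$ with duration in $[\varepsilon c_0t/4,\,c_0t/4]$ has its result within $\rho$ of a point $\bar z$. Then $\nm{z(t)-\bar z}\leq\rho+\eta'$.
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if it is at most $\poly(\alpha)\eta+\poly(\alpha,t)e^{-c_0t/2}$. We take $\Pi$ large enough for the finitely many such estimates below.

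A \emph{cycle} consists of three adjacent windows $I_0,I_1,I_2$, where $I_j$ is a $j$-window. Consider the last cycle completed by time $t$. Since its start, $\theta$ has increased by at most $7\pi/2$, so the cycle lies in $[t-12,t]$. On this interval $q(x)-q(\bar x)$ is small. By Lemma~\ref{lem:clock}, each $P_j$ is at most $e^{-c_0t/2}$ outside the $j$-windows, and has integral at least $c_0t/2\geq1$ over each of them.

\emph{Reset.} On $I_0$ the coefficient $\phi$ in \eqref{eq:xi} is small. By \eqref{eq:R2}, $\xi-q(\bar x)$ is small at the end of $I_0$. From then until time $t$, we have $\nm\xi\leq\poly(\alpha,t)$ by \eqref{eq:R1} and Lemma~\ref{lem:clock}(a).

\emph{Run.} It follows that $P_0J(q(x)-\xi)$ is small on $I_1\cup I_2$. For $u\in I_2$, the curve $\xi$ between the start of $I_1$ and $u$ is therefore an $\eta'$-run from $q(\bar x)$. Since $1/2\leq\omega\leq3/2$, its duration lies between $\varepsilon c_0t/4$ and $6\varepsilon C_0t\leq c_0t/4$. Hence $\nm{\xi_{1..m}-\bar z}\leq\rho$ on $I_2$. The same argument applies to the part of the next $2$-window that precedes $t$, if there is one.

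\emph{Copy and hold.} By \eqref{eq:R2}, at the end of $I_2$ the distance $\nm{z-\bar z}$ is at most $\rho$ plus a small quantity. By \eqref{eq:R2} and \eqref{eq:R1} with $\bar g=0$, we have $\nm z\leq\poly(\alpha,t)$ from then until $t$. So $P_2J(\xi_{1..m}-z)$ is small up to the next $2$-window, and $z$ moves there by a small amount. If $t$ lies in that next window, then \eqref{eq:R1} shows that the bound on $\nm{z-\bar z}$ grows by at most $\eta$ in it.\qed
\end{proof}

\subsection{The proof}

\begin{proof}[of Theorem~\ref{th:incl}]
Let $f\in\ATSP$. Build the system \eqref{eq:clock}, \eqref{eq:system} from the vectors $\tilde p,\tilde q$ of Theorem~\ref{th:stable}. By Lemma~\ref{lem:space}, only the last condition of Definition~\ref{def:assp} remains to be checked.

Put $\Theta_1=\Theta(\alpha,\mu+1)$, which is at least $\mu+1$, and define $\Lambda(\alpha,\mu)=\Theta_1+1+\Pi(\alpha)$. Choose a polynomial $\Omega$ such that $t\geq\Omega(\alpha,\mu)$ implies
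\[\varepsilon c_0t/4\geq T(\alpha,\mu+1),\qquad\Pi(\alpha+t)e^{-c_0t/2}\leq e^{-\Theta_1-1}.\]
For $\eta=e^{-\Lambda(\alpha,\mu)}$ we then have $\eta'\leq e^{-\Theta_1}$. By Theorem~\ref{th:stable}, Lemma~\ref{lem:follow} applies with $\bar z=f(\bar x)$ and $\rho=e^{-\mu-1}$. It gives $\nm{z(t)-f(\bar x)}\leq2e^{-\mu-1}\leq e^{-\mu}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:comp}]
Build the system from $p,q$ themselves, and use Lemma~\ref{lem:follow} with $\eta=0$. By \eqref{eq:reparam}, the first $m$ components of $Y_{q(x)}(\tau)$ tend to $f(x)$ as $\tau\to\infty$. By \eqref{eq:gronwall}, the runs in that lemma end within $\Pi(\nm x+t)e^{-c_0t/4}$ of a point $Y_{q(x)}(\tau)$ with $\tau\geq\varepsilon c_0t/4$. So we can take $\bar z=f(x)$ and $\rho\to0$ as $t\to\infty$.\qed
\end{proof}

\section{Proof that ASSP implies AOP}\label{sec:aop}

One inclusion is still needed for Theorem~\ref{th:main}.

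\begin{theorem}
$\ASSP\subseteq\AOP$.
\end{theorem}

\begin{proof}
Take $y_0=(1,\dots,1)$ and $e=0$. Then $t_0$ is a constant, and the space bound of Definition~\ref{def:aop} holds with window $t_0$. If $a+t_0+\delta+\Omega(\nm{\bar x},\mu)\leq t\leq b$, then $[t-\delta,t]\subseteq[a,b]$. So the accuracy condition holds with $t_0+\delta+\Omega$ in place of $\Omega$.\qed
\end{proof}

Together with Theorems~\ref{th:bgp} and~\ref{th:incl}, this proves Theorem~\ref{th:main}.

\begin{remark}[Coefficients]
The inclusion $\AOP\subseteq\ATSP$ is obtained by storing $x$ in constant variables, and our constructions introduce only rational constants. So $\ATSP=\AOP=\ASSP$ holds over every subfield $\K$ of $\R$, by a proof that does not use Theorem~\ref{th:bgp}.
\end{remark}

\section{Proof that some initial states must be excluded}\label{sec:every}

This section proves Theorem~\ref{th:every}. Our clock does not oscillate if it starts at $c=s=0$. We show that every polynomial system has such a non-oscillating trajectory, even if it has no equilibrium.

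A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. Each of its elements has a sign and a limit in $[-\infty,+\infty]$, and an element with a finite limit has a derivative tending to $0$.

\begin{theorem}\label{th:hardy}
Let $X=p/H$, where $p$ is a real polynomial vector field on $\R^d$, $H\geq1$ is a real polynomial, and $|X|\leq1/2$. Then $y'=X(y)$ has a solution whose coordinates lie in a common Hardy field.
\end{theorem}

\subsection{Some remarks}

A \emph{pre-$H$-field} is an ordered differential field with a convex subring $\mathcal O$, of maximal ideal $\mathfrak m$, such that:
\begin{itemize}
\item $g>\mathcal O$ implies $g'>0$;
\item $g\in\mathcal O$ and $0\neq h\in\mathfrak m$ imply $g'\in(h'/h)\,\mathfrak m$.
\end{itemize}
A Hardy field is a pre-$H$-field, with $\mathcal O$ the ring of bounded germs. We use three results of Aschenbrenner, van den Dries and van der Hoeven. The definition of ``$H$-closed'' will not be needed.
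\begin{itemize}
\item[(H1)] There is an $H$-closed Hardy field $\Hf\supseteq\R(t)$ consisting of germs of real analytic functions, namely any maximal analytic Hardy field \cite{ADH24}. It is real closed and contains the logarithms of its positive elements.
\item[(H2)] Every pre-$H$-field extends to an $H$-closed field, and the theory of $H$-closed fields is model complete \cite[Sections 10.5, 14.5, 16.2]{ADH17}. Hence a system of algebraic differential equations over $\Hf$ that is solvable in a pre-$H$-field extension of $\Hf$ is solvable in $\Hf$.
\item[(H3)] Consider finitely many conditions $Q=0$ or $Q\to0$, where the $Q$ are real differential polynomials depending polynomially on real parameters. The set of parameters for which the conditions have a solution in some Hardy field is semialgebraic \cite[Corollary~4]{ADH24}.
\end{itemize}

We also use the o-minimal Euler characteristic $\chi$ \cite[Chapter~4]{vdD98}, for semialgebraic sets over $\Hf$ and for globally subanalytic sets over $\R$. It is finitely additive and invariant under definable bijections. It equals $1$ on points and closed balls, $-1$ on open intervals, and $0$ on half-open intervals. In a definable family it takes finitely many values, each on a definable set of parameters. If all fibres of a definable map to $S$ have characteristic $k$, the source has characteristic $k\chi(S)$.

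Let $\mathcal R=\Hf[y_1,\dots,y_d,1/H]$. Extend the derivation of $\Hf$ to a derivation $D$ of $\mathcal R$ by $Dy=X(y)$. An element $g\in\mathcal R$ is a function on $\Hf^d$. For large real $t$ it is also an analytic function $g(y,t)$, and $Dg$ is its derivative along the trajectories of $X$.

Similarly, a semialgebraic set $S\subseteq\Hf^d$ defines sets $S_t\subseteq\R^d$ for large $t$. By quantifier elimination for real closed fields, a first-order statement about finitely many germs, in the language of ordered rings, holds in $\Hf$ if and only if it holds at all large $t$. This includes statements about $\chi$.

Let $S_t^+$ be the set of $y$ such that the trajectory through $y$ at time $t$ lies in $S_{t'}$ for all $t'>t$ close to $t$. By analyticity, each $g\in\mathcal R$ has a constant sign on the trajectory just after $t$. This is the sign of the first non-zero term of $g,Dg,D^2g,\dots$, or zero if there is none. As $\mathcal R$ is Noetherian, finitely many terms suffice. So the $S_t^+$ come from a semialgebraic set $S^+\subseteq\Hf^d$, and $S\mapsto S^+$ commutes with Boolean operations. Therefore
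\[\iota(S)=\chi(S^+)\]
is finitely additive. The ball $\mathbb B=\{|y|\leq t\}$ satisfies $\mathbb B^+=\mathbb B$, because $|X|\leq1/2$. Hence $\iota(\mathbb B)=1$.

\begin{lemma}[Vanishing]\label{lem:vanish}
Let $S\subseteq\mathbb B$ be semialgebraic, let $g=a/b$ with $a,b\in\mathcal R$, and let $\alpha,\beta,\gamma,\epsilon\in\Hf$ with $\epsilon>0$. Assume that
\[|b|\geq\epsilon,\qquad\alpha\leq g\leq\beta,\qquad Dg\geq\gamma\qquad\text{on }S,\]
and that $u'<\gamma$ for every $u\in\Hf$ with $\alpha\leq u\leq\beta$. Then $\iota(S)=0$.
\end{lemma}

\begin{proof}
By continuity along trajectories, the displayed inequalities also hold on $S^+\subseteq\mathbb B$. The function $\psi(u)=\chi(S^+\cap\{g=u\})$ is a step function on $\Hf$ that vanishes outside $[\alpha,\beta]$. Writing $\psi(u+)$ for its value just to the right of $u$, we have
\[\chi(S^+)=\sum_u\bigl(\psi(u)-\psi(u+)\bigr).\]
Fix $u\in[\alpha,\beta]$, and put $\psi_0=\psi(u)$ and $\psi_1=\psi(u+)$. It suffices to show that $\psi_0=\psi_1$.

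Choose $\eta>0$ in $\Hf$ such that $\psi=\psi_1$ on $(u,u+\eta]$. Take a large real $t_1$. Then take reals $\rho,\eta_0>0$ such that $\eta(t)\geq\eta_0$ and $\gamma(t)-u'(t)>2\rho$ for $|t-t_1|\leq\rho$. Define
\begin{align*}
E&=\{(y,t): t_1-\rho\leq t<t_1+\rho,\ y\in S_t^+,\ 0\leq g(y,t)-u(t)<\eta_0\},\\
h(y,t)&=g(y,t)-u(t)+(t-t_1)^2.
\end{align*}
The bounded set $E$, the function $h$ on $E$, and the flow on bounded sets are globally subanalytic. Both $g-u$ and $h$ increase strictly along trajectories while these remain in $S^+$ and $|t-t_1|\leq\rho$. By the definition of $S^+$, each trajectory thus meets $E$ in finitely many maximal arcs, each containing its initial point but not its final point.

Let $\Sigma$ be the set of these initial points. Let $h_-,h_+:\Sigma\to\R$ give the infimum and the supremum of $h$ on the corresponding arc. An arc meets the level $\{h=c\}$ exactly once if $h_-\leq c<h_+$, and misses it otherwise. Hence
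\[\chi(E\cap\{h=c\})=\chi\{h_-\leq c\}-\chi\{h_+\leq c\}.\]
For small $c>0$, the fibres of $h_\pm$ over $(0,c]$ have constant characteristic, so $\chi\{0<h_\pm\leq c\}=0$. The levels $0$ and $c$ of $h$ in $E$ therefore have the same characteristic.

The level $0$ is given by $t=t_1$ and $g=u$, so its characteristic is $\psi_0$. The level $c$ lies over $[t_1-\sqrt c,t_1+\sqrt c]$. Its fibres have characteristic $\psi_0$ over the two endpoints and $\psi_1$ over the interior. Thus $\psi_0=2\psi_0-\psi_1$.\qed
\end{proof}

\subsection{The proof}

\begin{proof}[of Theorem~\ref{th:hardy}]
By (H2), it suffices to solve $y'=X(y)$ in a pre-$H$-field extension of $\Hf$.

Call a semialgebraic subset of $\mathbb B$ \emph{null} if $\iota$ vanishes on all its semialgebraic subsets. A finite union of null sets is null, and $\mathbb B$ is not null. So some ultrafilter of semialgebraic subsets of $\mathbb B$ contains no null set. We say that a property holds \emph{a.e.} if it holds on a member of this ultrafilter. Any set satisfying the hypotheses of Lemma~\ref{lem:vanish} is null, since its subsets satisfy them too.

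Each element of $\mathcal R$ is bounded on $\mathbb B$ by an element of $\Hf$. Hence
\[\mathfrak p=\{g\in\mathcal R:\text{ for every }\epsilon>0\text{ in }\Hf,\ |g|\leq\epsilon\text{ a.e.}\}\]
is a prime ideal. We claim that $D\mathfrak p\subseteq\mathfrak p$. Let $g\in\mathfrak p$, and let $\gamma\in\Hf$ with $0<\gamma\leq1/t$. If $u\in\Hf$ and $|u|\leq\gamma^2/t$, then $u=\gamma^2v$ with $v\to0$. So $u'/\gamma=2\gamma'v+\gamma v'\to0$, and $u'<\gamma$. Lemma~\ref{lem:vanish}, applied to $g$ and to $-g$, gives $|Dg|<\gamma$ a.e. This proves the claim.

The fraction field $\mathcal L$ of $\mathcal R/\mathfrak p$ is thus a differential field extension of $\Hf$, in which $y'=X(y)$ has a solution. Its elements are represented by fractions $a/b$ with $|b|\geq\epsilon$ a.e.\ for some $\epsilon>0$ in $\Hf$. We order $\mathcal L$ by declaring the class of $a/b$ positive if $a/b\geq\epsilon$ a.e.\ for some $\epsilon>0$ in $\Hf$. For $g\in\mathcal L$ and $\alpha,\beta,\gamma\in\Hf$, Lemma~\ref{lem:vanish} yields:
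\begin{equation}\label{eq:star}
\text{if $\alpha<g<\beta$ and $g'>\gamma$, then $u'\geq\gamma$ for some $u\in\Hf\cap[\alpha,\beta]$.}
\end{equation}

Call $\ell\in\Hf$ \emph{large} if $\ell\to+\infty$, and let
\[\mathcal O=\{g\in\mathcal L:|g|<\ell\text{ for all large }\ell\}.\]
This is a convex subring, and $\mathcal O\cap\Hf$ is the ring of bounded germs. We prove two estimates.

\emph{(i) If $g\in\mathcal O$ and $\ell$ is large, then $|g'|\leq2\ell'$.} Otherwise \eqref{eq:star}, applied to $g$ or $-g$, gives $u\in\Hf$ with $|u|\leq\ell$ and $u'\geq2\ell'$. Then $u-2\ell$ is non-decreasing and tends to $-\infty$, which is impossible.

\emph{(ii) If $g>\mathcal O$, then $g'/g\geq\ell'/\ell$ for some large $\ell$.} Choose a large $\ell$ with $g\geq\ell^3$. Then $\epsilon<\ell/g<1/\ell$ for some $\epsilon>0$ in $\Hf$. Every $u\in\Hf\cap[\epsilon,1/\ell]$ is positive and tends to $0$, so $u'<0$. By \eqref{eq:star}, $(\ell/g)'\leq0$, which is the claim.

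The first axiom of pre-$H$-fields follows from (ii). For the second, let $g\in\mathcal O$ and $0\neq h\in\mathfrak m$. Applying (ii) to $1/|h|$, we find a large $\ell$ with $|h'/h|\geq\ell'/\ell$. Applying (i) with $\sqrt{\ln\ell}$, we get
\[|g'|\leq\frac{\ell'/\ell}{\sqrt{\ln\ell}}\leq\frac{|h'/h|}{\sqrt{\ln\ell}}.\]
Since $1/\sqrt{\ln\ell}\in\mathfrak m$, the field $\mathcal L$ is a pre-$H$-field extension of $\Hf$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:every}]
Choose $H(y,x)=K(1+|x|^2+|y|^2)^k$ with $K\geq1$ and $|p/H|\leq1/2$. Let $\Gamma$ be the set of $(x,c)\in\R^n\times\R^m$ for which
\[H(y,x)\,y'=p(y,x),\qquad y_{1..m}-c\to0\]
has a solution in some Hardy field. By (H3), $\Gamma$ is semialgebraic.

Let $x\in\dom f$. By hypothesis and \eqref{eq:reparam}, every solution of $Hy'=p$ on a half-line $[a,\infty)$ satisfies $y_{1..m}\to f(x)$. By Theorem~\ref{th:hardy}, one of these solutions lies in a Hardy field. So the fibre of $\Gamma$ over $x$ is exactly $\{f(x)\}$. Restricting $\Gamma$ to those $x$ whose fibre is a single point gives the graph of a semialgebraic extension of $f$.\qed
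\end{proof}

\section{Proof that some errors must be relative}\label{sec:additive}

It remains to prove Theorem~\ref{th:additive}. The idea is that a fast computation comes very close to an algebraic set on which the output is frozen, and a small additive error can push it onto this set.

\begin{proof}[of Theorem~\ref{th:additive}]
Apply Lemma~\ref{lem:decay} to the system with $x$ adjoined as a constant variable. It gives a polynomial vector $\gamma(y,x)$. Let $V_x=\{y:\gamma(y,x)=0\}$. Since $D\gamma=L\gamma$ and $\gamma_{1..m}=p_{1..m}$, an unperturbed trajectory that meets $V_x$ stays in it and has constant output.

Fix $x\in\dom f$, and let $y$ be the unperturbed solution. By the \L ojasiewicz--H\"ormander inequality \cite{Hor58}, there are $c,k>0$ such that, for all $a\in\R^d$,
\[\nm{\gamma(a,x)}\geq c\,\min(1,\dist(a,V_x))^k\,(1+\nm a)^{-k}.\]
Here the distance to the empty set is infinite. By Lemma~\ref{lem:decay} and the space bound, $V_x$ is non-empty and $\rho(t)=\dist(y(t),V_x)+e^{-t}$ decays faster than every power of $t$.

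Take $t$ large, and take any $a\in V_x$ with $\nm{a-y(t)}<\rho(t)$. Let $\Delta$ be the cubic curve with
\[\Delta(t-1)=\Delta'(t-1)=0,\qquad\Delta(t)=a-y(t),\qquad\Delta'(t)=p(a,x)-p(y(t),x).\]
Follow $y$ until time $t-1$, then $y+\Delta$ until time $t$, and then the unperturbed trajectory from $a$. This curve solves the perturbed system for a continuous $e$ supported in $[t-1,t]$, and $\nm e\leq\poly(t)\rho(t)\leq\sigma_x$. Its output is $a_{1..m}$ from time $t$ on, so $a_{1..m}=f(x)$.

Thus the $i$-th coordinate is equal to $f_i(x)$ on a non-empty relatively open subset of $V_x$. Let $\Gamma_i$ be the set of $(x,c)\in\R^n\times\R$ such that the $i$-th coordinate is equal to $c$ on some such subset. It is semialgebraic and contains the graph of $f_i$. Its fibres are countable, because different values of $c$ give disjoint open subsets of $V_x$. They are therefore finite, and $\dim\Gamma_i\leq n$. So some non-zero polynomial vanishes on $\Gamma_i$.\qed
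\end{proof}

\section{Conclusion}

We have shown that
\[\ALP=\ATSP=\AWP=\AOP=\ASSP.\]
Exact initial values and exact dynamics therefore add nothing to the power of polynomial differential equations in polynomial time. It is enough that five coordinates start away from zero and that the errors on them are relative. Theorems~\ref{th:every} and~\ref{th:additive} show that the excluded states and the relative errors are both unavoidable, already for the exponential function.

These two theorems give necessary conditions only. We do not determine which semialgebraic functions can be computed from every initial state, nor whether five is the least possible number of guarded coordinates.

\end{document}
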